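# Complex Plateau problem in non-Kähler manifolds without a filling hypothesis

Claude

*Autonomous unpublished manuscript*

*AMS subject classification:* 32D15, 32V30. *Key words:* complex Plateau problem, pluriclosed metric, holomorphic chain, Stein filling, Rossi sphere.

> We solve the complex Plateau problem for all strongly pseudoconvex contours in disk-convex manifolds with a pluriclosed metric. This removes the filling hypothesis from a theorem of Ivashkovich. In dimension three we also treat weakly pseudoconvex contours. His conjecture that three-dimensional strongly pseudoconvex contours in compact manifolds are fillable is proved for plurinegative metrics, with singular fillings allowed, and is disproved in general.

## 0. Introduction.

A *contour* in a complex manifold $X$ is a compact $C^\infty$ submanifold $M$ without boundary, of dimension $2n-1\ge3$, whose complex tangent bundle $T^cM$ has rank $n-1$. It is *pseudoconvex* if $T^cM=\ker\theta$ for a real 1-form $\theta$ such that $d\theta(\xi,J\xi)\ge0$ on $T^cM$. It is *strongly pseudoconvex* if this quadratic form is positive definite. We orient $M$ by $\theta$ and the complex structure of $T^cM$.

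We say that $M$ *bounds in $X$* if $[M]=\partial A$ for a positive holomorphic chain $A$ in $X\setminus M$ of finite volume and with support relatively compact in $X$. The complex Plateau problem asks when this happens. For $X=\mathbb C^N$ it was solved by Harvey and Lawson [H-L].

**Definition 0.1.** *A Hermitian metric form $\omega$ is pluriclosed if $dd^c\omega=0$. It is plurinegative if $dd^c\omega\le0$ on every complex tangent two-plane.*

**Definition 0.2.** *$X$ is disk-convex if for each compact $K\subset X$ the analytic disks with boundary in $K$ all lie in one compact set.*

**Definition 0.3.** *A strongly pseudoconvex contour is fillable if it is CR isomorphic to the smooth boundary of a compact complex space whose interior is normal and Stein.*

**Definition 0.4.** *A collar of a pseudoconvex contour $M$ is a complex submanifold $W\cong M\times[0,1)$ of $X$ with smooth boundary $M$, lying on the pseudoconvex side. This means that $\theta=d^c\rho|_M$ for a defining function $\rho\le0$ on $W$.*

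Ivashkovich [Iv-1] obtained the next statement under the additional hypothesis that $M$ is the boundary of an abstract *smooth* Stein domain. We prove it with no hypothesis of this kind.

**Theorem 1.** *Let $X$ be a disk-convex complex manifold with a pluriclosed metric form $\omega$, and let $M\subset X$ be a strongly pseudoconvex contour.*

*(a) If $\dim M\ge5$, then $M$ bounds in $X$.*

*(b) If $\dim M=3$, the following are equivalent: $M$ bounds in $X$; $M$ is homologous to zero in $X$; $\int_Md^c\omega=0$.*

Part (b) comes from a more general result. Let $\dim M=3$, normalize $\theta$ to have length one, and let $dS=\theta\wedge\omega$ be the volume form of $M$. Define the Levi curvature $H\ge0$ by $\theta\wedge d\theta=H\,dS$.

**Theorem 2.** *Let $X$ be disk-convex with a plurinegative metric form $\omega$. Let $M\subset X$ be a connected three-dimensional pseudoconvex contour with a collar, and suppose $H\not\equiv0$. Then*
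$$\int_Md^c\omega\le0 .$$
*If equality holds, then $M$ bounds in $X$. If moreover $H>0$ everywhere, the chain can be chosen so that*
$$\operatorname{Vol}(A)\le\frac12\int_M\frac{dS}{H}.\tag{0.1}$$

Conjecture 3 of [Iv-1] asserts that every three-dimensional strongly pseudoconvex contour in a compact complex manifold is fillable.

**Theorem 3.** *(a) In a disk-convex manifold with a plurinegative metric form, every three-dimensional strongly pseudoconvex contour is fillable, whether or not it bounds there.*

*(b) There is a compact complex threefold containing a strongly pseudoconvex three-sphere which is not fillable.*

**Remarks.** 1. A collar exists if $M$ is strongly pseudoconvex, or real-analytic, or three-dimensional and without germs of complex curves; see §1.1. Estimate (0.1) is an equality for the ball in $\mathbb C^2$.

2. Levi-flat contours must be excluded from Theorem 2. In dimension five a weakly pseudoconvex contour can be homologous to zero, be nowhere Levi-flat, and still not bound. Examples are given in §4.

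3. The closest earlier results on fillability known to us are due to Sarkis. He showed that Rossi's sphere does not embed in projective space [Sa-1]. He also showed that a strongly pseudoconvex contour in a disk-convex Kähler manifold embeds in $\mathbb C^N$ if it carries a nonconstant CR function [Sa-2]. Theorem 3(a) needs neither the function nor the Kähler condition.

4. Compact complex surfaces carry pluriclosed metrics [Ga]. Hence the ambient dimension in Theorem 3(b) is the least possible. Also, the filling assumption in Kato's classification of surfaces with global strongly pseudoconvex hypersurfaces [Ka] always holds.

The method of [Iv-1] is to extend the embedding of $M$ over a given filling. We continue the collar analytically inside $X$ instead. Disk-convexity keeps this continuation in a compact set; here we adapt ideas of Jöricke [Jo], who works in Stein surfaces. An integral inequality then shows that the continuation has finite volume. This step follows the Reilly-type argument of Ros [Ro], used with Levi curvature in [M-M] and [Wa] for compact domains in $\mathbb C^n$ and in Kähler manifolds. In our setting compactness is not known, and the torsion of $\omega$ produces the period $\int_Md^c\omega$. The use of $L^2$ holomorphic sections to obtain a filling is as in [M-Y].

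**Table of contents**

0. Introduction.
1. Disk-convexity and analytic continuation.
2. Three-dimensional contours.
3. Higher-dimensional contours.
4. Examples and open questions.

## 1. Disk-convexity and analytic continuation.

### 1.1. Collars and chains.

Locally a contour is the graph of a CR map over a real hypersurface in $\mathbb C^n$. In the three cases of Remark 1 this map extends holomorphically to the pseudoconvex side, smoothly up to the boundary. This follows, respectively, from Lewy's theorem, from complexification, and from Trépreau's theorem [Tr]. By boundary uniqueness the graphs of the extensions agree near $M$ and form a collar.

We use the following structure theorem. *A closed locally rectifiable current of bidimension $(n,n)$ is a holomorphic chain if it is positive* [Ki], *or if its support has zero $(2n+1)$-dimensional measure* [H-S].

If a connected contour with collar $W$ bounds a chain $A$, it also bounds an irreducible analytic set with multiplicity one. Indeed, by the constancy theorem each component $C$ of $A$ has $\partial[C]=c[M]$ with $c\in\mathbb Z$, and $c\ge1$ for some $C$. Near $M$ the current $[C]-c[W]$ is closed, so it is a holomorphic chain. If $c\ge2$, its negative part would have support exactly $W$, which is not analytic along $M$. Thus $c=1$.

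### 1.2. A locally Stein domain over a compact part of $X$.

**Proposition 1.1.** *Let $G$ be an open subset of a complex manifold $X$. Suppose a compact set $\hat K$ contains all analytic disks with boundary in $G$. Then there are a Hausdorff complex manifold $\hat X$, a local biholomorphism $p:\hat X\to X$ and a section $\iota:G\to\hat X$ of $p$ such that:*

*(1) $p(\hat X)\subset\hat K$;*

*(2) for every coordinate ball $B\subset X$, the components of $p^{-1}(B)$ are Stein.*

*Proof.* We use Mergelyan's theorem for manifold-valued maps [Fo, Theorem 1.4]: if $E\subset\mathbb C$ is compact with connected complement, a continuous map $E\to X$ which is holomorphic in the interior is a uniform limit of maps holomorphic near $E$.

*Step 1. Removable paths.* Two paths are *$\varepsilon$-close* if their uniform distance is less than $\varepsilon$ after an increasing change of parameter. Products of paths are written from left to right.

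A loop is *bad* if it is the boundary of an analytic disk not contained in $\hat K$. Either direction and any starting point are allowed. No bad loop lies in $G$.

A path $\gamma$ with ends in $G$ is *erasable* if, whenever $\gamma\beta$ is a bad loop, there are bad loops $\gamma'\beta'$ with $\gamma'\subset G$ and $\beta'$ arbitrarily close to $\beta$. It is *removable* if all sufficiently close paths are erasable. Removability is an open condition, with the following properties.

(i) *Paths in $G$ are removable. So are inverses and products of removable paths.*

For a product, erase the factors one after the other. The perturbations can be kept so small that the second factor stays erasable and the replacement of the first stays in $G$.

(ii) *If $\alpha\sigma\sigma^{-1}\beta$ is removable, so is $\alpha\beta$.*

Let $\alpha'\beta'\delta$ be a bad loop with $\alpha',\beta'$ close to $\alpha,\beta$. Let $f$ be its disk, with the junction of $\alpha'$ and $\beta'$ at $1\in\partial\Delta$. Extend $f$ to $\bar\Delta\cup[1,2]$ by a path $\sigma'$ close to $\sigma$. Apply Mergelyan's theorem and restrict to a thin Jordan neighbourhood. This gives bad loops arbitrarily close to $\alpha'\sigma'\sigma'^{-1}\beta'\delta$, in which the part preceding $\delta$ can be erased.

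(iii) *If $\alpha\alpha^{-1}$ is removable, the end of $\alpha$ lies in $\hat K$.*

Otherwise Mergelyan's theorem on a segment gives bad loops arbitrarily close to $\alpha\alpha^{-1}$. Write such a loop as $\gamma\beta$, where $\beta$ is a short final arc in $G$. Erasing $\gamma$ gives a bad loop in $G$.

*Step 2. Construction of $\hat X$.* For paths starting in $G$, write $\alpha\sim\beta$ if they have the same end and $\alpha\beta^{-1}$ is removable. By (i) and (ii) this relation is symmetric and transitive. Let $\hat X$ be the set of classes $[\alpha]$ of paths with $\alpha\sim\alpha$, and let $p$ assign the end. Then (1) follows from (iii).

Let $\beta\sim\beta$. By openness there is a ball $U_\beta$ around the end $x$ of $\beta$ such that $\beta\sigma\sim\beta\sigma'$ for any paths $\sigma,\sigma'$ in $U_\beta$ from $x$ to a common point $y$. Put $s_\beta(y)=[\beta\sigma]$.

Suppose $[\alpha]=s_\beta(y)$, and let $\tau$ be a path in $U_\beta$ from $y$ to $y'$. Then $\alpha\sim\beta\sigma\sim\beta\sigma\tau\tau^{-1}$. By the definition of $\sim$, this says that
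$$[\alpha\tau]=s_\beta(y').\tag{1.1}$$
Hence two of the sections $s_\beta$ which agree at a point agree on that component of their common domain. They therefore make $\hat X$ a Hausdorff manifold and $p$ a local biholomorphism. Constant paths give $\iota$. We discard the components of $\hat X$ that miss $\iota(G)$.

By (1.1) and subdivision, a lift of a path $\tau$ that starts at $[\alpha]$ ends at $[\alpha\tau]$. In particular:

(iv) *A path having a lift with both ends in $\iota(G)$ is removable.*

*Step 3. Let $\phi$ be a holomorphic map from a neighbourhood of $\bar\Delta$ to $B$. Every continuous lift $\hat\phi:\partial\Delta\to\hat X$ of its boundary extends to a lift of $\phi|_{\bar\Delta}$.*

We may use a distance which is Euclidean near $\phi(\bar\Delta)$. Let $\alpha$ be the projection of a path from $\iota(G)$ to $\hat\phi(1)$. For a loop $\lambda$ in $\bar\Delta$ based at 1, put $\gamma_\lambda=\alpha\,(\phi\circ\lambda)\,\alpha^{-1}$. It suffices to prove that every $\gamma_\lambda$ is removable. The required lift is then $\zeta\mapsto[\alpha\,(\phi\circ\lambda_\zeta)]$, where $\lambda_\zeta$ is any path from 1 to $\zeta$.

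For loops $\mu$ in $\partial\Delta$, the paths $\gamma_\mu$ lift into one compact subset of $\hat X$. By (iv) there is $\varepsilon>0$ such that any path $3\varepsilon$-close to any of them is removable. Take also $3\varepsilon<\operatorname{dist}(\phi(\bar\Delta),\partial B)$.

Let $\gamma\beta$ be a bad loop with $\gamma$ $\varepsilon$-close to $\gamma_\lambda$. After an arbitrarily small change, its disk $f$ is holomorphic near $\bar\Delta$. Let $I\subset\partial\Delta$ be the arc corresponding to $\phi\circ\lambda$. Approximate $\lambda$, parametrized by $I$, by a polynomial $a$ such that $|a|<1$ and $|f-\phi\circ a|<\varepsilon$ on $I$. We arrange that $a$ is real and very close to 1 at the ends of $I$. Put
$$T(\zeta,b)=\frac{a(\zeta)+b}{1+\overline{a(1/\bar\zeta)}\,b}.$$
This is holomorphic for $\zeta$ near $I$ and $|b|\le1$. For $\zeta\in I$ it is an automorphism of the disk in $b$.

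Let $N\subset\bar\Delta$ be a thin closed annular sector which is a neighbourhood of $I$ in $\bar\Delta$. Choose it to miss a point that $f$ sends outside $\hat K$. Write $N\cap\partial\Delta=J_1\cup I\cup J_2$. Let $\psi$ map $N$ conformally onto a rectangle $[0,l]+i[0,2\pi]$, taking $I$ to the left side and $J_1,J_2$ to the horizontal sides.

The functions $b_j=e^{-j\psi}$ have modulus one on $I$, equal 1 at its ends, and take values in $[0,1]$ on $J_1\cup J_2$. They tend to zero locally uniformly on $N\setminus I$. Define
$$g_j=f-\phi\circ a+\phi\big(T(\cdot,b_j)\big)\quad\text{on }N .$$
If $N$ is thin enough, then:

- $g_j(N)$ lies within $2\varepsilon$ of $\phi(\bar\Delta)$;
- on $I$ we have $|g_j-\phi\circ\mu_j|<\varepsilon$, where $\mu_j=T(\cdot,b_j)|_I$ is a loop in $\partial\Delta$ based at 1;
- on $J_1\cup J_2$ we have $|g_j-f|<\varepsilon$, because $|T-1|\le2|a-1|$ there;
- $g_j\to f$ locally uniformly on $N\setminus I$.

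We now glue $g_j$ to $f$. Let $N'$ be a smaller sector of the same kind, and let $E$ be the closure of $\bar\Delta\setminus N'$. The graph of $f$ has a Stein neighbourhood [Si]. Composing flows of vertical vector fields there gives a holomorphic map $\Phi(\zeta,v)\in X$, for small $v\in\mathbb C^{\dim X}$, with $\Phi(\cdot,0)=f$ and $\partial_v\Phi(\cdot,0)$ invertible.

Consider the map $(u,v)\mapsto\Phi(\cdot,u)-v$. Here $u$, $v$ and the image belong to the Banach spaces of continuous maps on $E$, $N$ and $E\cap N$, respectively, which are holomorphic in the interior. Its differential at zero is onto. Indeed, the matrix $\partial_v\Phi(\cdot,0)$ is defined and invertible on $N$, and the additive Cousin problem for $(E,N)$ is solved by a cutoff and the Cauchy transform. So the map is open at zero, and
$$g_j=\Phi(\cdot,u_j)-v_j\quad\text{on }E\cap N,\qquad u_j,v_j\to0 .$$

The maps $\Phi(\cdot,u_j)$ and $g_j+v_j$ together form an analytic disk. For large $j$ its boundary is a bad loop $\gamma_j\beta_j$, where $\beta_j\to\beta$ and $\gamma_j$ is $3\varepsilon$-close to $\gamma_{\mu_j}$. Erasing $\gamma_j$ shows that $\gamma$ is erasable. Thus $\gamma_\lambda$ is removable.

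*Step 4. Proof of (2).* Let $\delta_v$ be the boundary distance of the Riemann domain $p^{-1}(B)$ in the direction $v$. Let $\hat\ell$ be a lift of a small linear disk $\ell$, and let $Q$ be a polynomial with $\delta_v\circ\hat\ell\ge|e^Q|$ on $\partial\Delta$.

For $|t|<1$ the boundaries of the disks $\ell+te^Qv$ lift to $p^{-1}(B)$, continuously in $t$. The disks lie in $B$ by convexity, and they lift by Step 3. By uniqueness of lifts, these lifts are continuous in $t$. Hence $\delta_v\circ\hat\ell\ge|e^Q|$ on $\Delta$. So $-\log\delta_v$ is plurisubharmonic for each $v$, and Oka's theorem [Ok] gives (2). q.e.d.

### 1.3. Continuation of a collar.

Let $X$ be disk-convex, and let $M$ be a connected three-dimensional contour with a collar, written as $W=M\times[0,4)$. Take any open set $G$ with $M\subset G\Subset X$, and take $\hat K$ as in Proposition 1.1. Shrink $W$ so that $W\subset G$.

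Let $\mathcal S$ be the space of germs of two-dimensional complex submanifolds of $\hat X$. It is a complex surface with, in general, uncountably many components, and it is Hausdorff by the identity theorem. The natural map $F:\mathcal S\to X$ is a holomorphic immersion with image in $\hat K$. Through $\iota$, the surface $W\setminus M$ is an open subset of $\mathcal S$.

A level $M\times\{t\}$ need not separate its component of $\mathcal S$, so we pass to a covering. Define $\tau:\mathcal S\to\mathbb R/\mathbb Z$ to be $t \bmod 1$ on $M\times[2,3]$ and zero elsewhere. Consider the covering
$$\{(x,r)\in\mathcal S\times\mathbb R:\ \tau(x)=r\bmod1\}\to\mathcal S .$$
Lift $W\setminus M$ so that $r=t$ on $M\times[2,3]$, and let $Z$ be the component containing the lift. In $Z$ the level $\{r=5/2\}$ is exactly $M\times\{5/2\}$. Put
$$Y=\big(M\times[0,5/2]\big)\cup\{x\in Z:r(x)\ge5/2\}.$$
This is a connected complex surface containing $W$, with compact boundary $M$. We write $F$ also for the immersions of $Y$ and $Z$ into $X$.

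**Lemma 1.2.** *For each coordinate ball $B\subset X$, the open set $F^{-1}(B)\subset Z$ contains a nowhere dense analytic subset $R$ such that the components of $F^{-1}(B)\setminus R$ are Stein.*

*Proof.* Coverings of Stein manifolds are Stein, so we may work in $\mathcal S$. Given a component $\Omega$ of $F^{-1}(B)$, choose linear coordinates $(z,z')\in\mathbb C^2\times\mathbb C^{m-2}$ on $B$ such that $dz_1\wedge dz_2\not\equiv0$ on $\Omega$. Let $R$ be the zero set of this form.

A point of $\Omega\setminus R$ is a pair consisting of a holomorphic germ $g:(\mathbb C^2,z)\to\mathbb C^{m-2}$ and a point $\hat x\in p^{-1}(B)$ with $p(\hat x)=(z,g(z))$. Thus $\Omega\setminus R$ is a component of a closed submanifold of $\mathcal O^{m-2}\times p^{-1}(B)$, where $\mathcal O^{m-2}$ is the space of such germs. The components of $\mathcal O^{m-2}$ are domains of existence, hence Stein by the Cartan–Thullen–Oka theorem. Those of $p^{-1}(B)$ are Stein by Proposition 1.1. q.e.d.

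## 2. Three-dimensional contours.

In this section $\omega$ is plurinegative and $M,Y,Z$ are as in §1.3. We equip $Y$ and $Z$ with $F^*\omega$, written $\omega$. Pull-backs of smooth forms on $X$ are bounded on both surfaces.

Put $d^c=i(\bar\partial-\partial)$ and $dV=\omega^2/2$, and define
$$Lu\,dV=dd^cu\wedge\omega .$$
The operator $L$ is the Laplace–Beltrami operator plus a bounded vector field. A real $(1,1)$-form $\alpha$ with eigenvalues $\lambda_1,\lambda_2$ satisfies
$$\alpha^2=\big((\lambda_1+\lambda_2)^2-|\alpha|^2\big)dV\le\tfrac12(\lambda_1+\lambda_2)^2dV.\tag{2.1}$$

We write $\|\cdot\|$ for the $L^2$ norm and $\partial_\nu$ for the outward normal derivative. The space $H^1_0$ is the closure, in the norm $\|u\|+\|du\|$, of smooth functions with compact support in the interior. On $Y$, let $\mathcal H$ be the closure of all smooth compactly supported functions, which need not vanish on $M$. By approximation,
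$$\int_Yd(u\xi)=\int_Mu\xi\tag{2.2}$$
for smooth $u\in\mathcal H$ and smooth 3-forms $\xi$ with $\xi,d\xi\in L^2$.

### 2.1. Integral inequalities.

The first lemma says that the ideal boundary of $Z$ contributes to Stokes' formula with a definite sign.

**Lemma 2.1.** *Let $u\in H^1_0(Z)$ be smooth and real, with $Lu\in L^2$. Then $dd^cu\in L^2$ and $\int_Z(dd^cu)^2\ge0$.*

*Proof.* We first prove this with $Z$ replaced by a Stein open subset $\Omega$. The argument imitates the classical one for convex domains [Gr, Ch. 3].

Exhaust $\Omega$ by smooth strongly pseudoconvex domains $D_j$. Fix $\lambda$ so large that $\lambda-L$ is coercive on $H^1_0(\Omega)$. Solve
$$(\lambda-L)u_j=(\lambda-L)u\ \text{ in }D_j,\qquad u_j|_{\partial D_j}=0 .$$
The $u_j$ are smooth on $\bar D_j$. They are the Galerkin approximations of $u$ in the spaces $H^1_0(D_j)$, so $u_j\to u$ in $H^1$. Consequently $\|Lu_j\|_{L^2(D_j)}\to\|Lu\|$.

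Let $\theta_j$ be the unit contact form of $\partial D_j$. Stokes' formula gives
$$\int_{D_j}(dd^cu_j)^2=\int_{\partial D_j}(\partial_\nu u_j)^2\,\theta_j\wedge d\theta_j\ge0 .$$
By (2.1), $\|dd^cu_j\|_{L^2(D_j)}\le\|Lu_j\|_{L^2(D_j)}$. Weak lower semicontinuity yields $\|dd^cu\|\le\|Lu\|$, which is the assertion for $\Omega$.

Now choose finitely many coordinate balls $B_i\subset X$ and real functions $\chi_i\in C_0^\infty(B_i)$ with $\sum\chi_i^2=1$ near $\hat K$. Then $\chi_iu\in H^1_0(F^{-1}B_i)$ and $L(\chi_iu)\in L^2$. A nowhere dense analytic set has zero capacity, so removing it does not change $H^1_0$. By Lemma 1.2 and the Stein case,
$$dd^c(\chi_iu)\in L^2,\qquad\int_Z\big(dd^c(\chi_iu)\big)^2\ge0 .$$
In particular $dd^cu\in L^2$. Expanding and using $\sum\chi_id^c\chi_i=0$, we find
$$\sum_id^c(\chi_iu)\wedge dd^c(\chi_iu)=d^cu\wedge dd^cu+u\xi,$$
where
$$\xi=d^cu\wedge\sum_i(\chi_idd^c\chi_i-d\chi_i\wedge d^c\chi_i)+u\sum_id^c\chi_i\wedge dd^c\chi_i .$$
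Both $\xi$ and $d\xi$ are in $L^2$, and $u\in H^1_0$, so $\int_Zd(u\xi)=0$. Therefore
$$\int_Z(dd^cu)^2=\sum_i\int_Z\big(dd^c(\chi_iu)\big)^2\ge0 .$$
q.e.d.

Let $\varphi$ be a smooth plurisubharmonic function on $Y$ with compact support, which may meet $M$. Put $D=\partial+\partial\varphi\wedge$ and $\nabla=D+\bar\partial$. For a $(0,1)$-form $v$ and a function $h$ define
$$(\delta v)\,dV=2i\,Dv\wedge\omega,\qquad L_\varphi h=\delta\bar\partial h .$$
Outside the support of $\varphi$ we have $L_\varphi=L$. The next lemma is a form of the Bochner–Kodaira–Morrey inequality in which no derivative of $\omega$ appears.

**Lemma 2.2.** *Let $h\in\mathcal H$ be smooth, complex-valued and constant on $M$, with $Lh\in L^2$. Let $v_0$ be a smooth $(0,1)$-form with compact support in $Y\setminus M$. Then $v=v_0+\bar\partial h$ satisfies*
$$\int_MH|\partial_\nu h|^2e^\varphi dS+2\int_Ye^\varphi dd^c\varphi\wedge i\bar v\wedge v\le\int_Y\Big(4|\bar\partial v_0|^2+\tfrac12|\delta v|^2\Big)e^\varphi dV .$$

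*Proof.* Put $\Xi=4e^\varphi\nabla v\wedge\bar v$. Since $\nabla^2=-\partial\bar\partial\varphi$,
$$d\Xi=e^\varphi\big(4\,\bar\partial v_0\wedge\overline{\bar\partial v_0}+4\,Dv\wedge\overline{Dv}-2\,dd^c\varphi\wedge i\bar v\wedge v\big).$$
Applying (2.1) to the real and imaginary parts of $2iDv$ gives $4Dv\wedge\overline{Dv}\le\frac12|\delta v|^2dV$.

Near $M$ write $h=\mathrm{const}+a\rho$, where $|d\rho|=1$ on $M$. On $TM$ we have $\partial\rho=-\bar\partial\rho=\frac i2\theta$. Hence
$$\Xi|_M=e^\varphi|a|^2\theta\wedge d\theta=e^\varphi H|\partial_\nu h|^2dS .$$
It remains to show that $\int_M\Xi\le\int_Yd\Xi$.

Let $\kappa$ be a smooth function which vanishes on $M\times[0,3]$ and equals 1 outside a compact subset of $W$. Extended by zero, $k=\kappa h$ belongs to $H^1_0(Z)$, and $Lk\in L^2$. The form $\Xi'=4\partial\bar\partial k\wedge\partial\bar k$ vanishes near $M$ and equals $\Xi$ outside a compact set. Therefore, by Lemma 2.1,
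$$\int_Yd\Xi-\int_M\Xi=\int_Yd\Xi'=\int_Z(dd^c\operatorname{Re}k)^2+\int_Z(dd^c\operatorname{Im}k)^2\ge0 .$$
q.e.d.

Plurinegativity enters through the following lemma.

**Lemma 2.3.** *Let $g$ be smooth with compact support in $Y$. For each $\varepsilon>0$ there is a unique $h_\varepsilon\in H^1_0(Y)$ with $(\varepsilon-L_\varphi)h_\varepsilon=g$. It is smooth up to $M$, and $Lh_\varepsilon\in L^2$. Moreover $\|\varepsilon h_\varepsilon\|\to0$ as $\varepsilon\to0$.*

*Proof.* A direct calculation gives
$$\tfrac12dd^c(e^\varphi|h|^2)\wedge\omega=\Big(\operatorname{Re}(\bar hL_\varphi h)+|\nabla h|^2+\tfrac12|h|^2L\varphi\Big)e^\varphi dV .$$
For a test function $h$, the integral of the left side is $\frac12\int e^\varphi|h|^2dd^c\omega\le0$. Hence
$$-\operatorname{Re}\int_Y\bar h\,L_\varphi h\,e^\varphi dV\ge\int_Y|\nabla h|^2e^\varphi dV.\tag{2.3}$$
The sesquilinear form of $\varepsilon-L_\varphi$ is thus bounded and coercive on $H^1_0$. The Lax–Milgram lemma and elliptic regularity give $h_\varepsilon$. Outside a compact set $Lh_\varepsilon=\varepsilon h_\varepsilon$, so $Lh_\varepsilon\in L^2$.

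The function $e^{\varphi/2}|h_\varepsilon|$ vanishes on $M$, and its gradient is bounded by $e^{\varphi/2}|\nabla h_\varepsilon|$. Apply Poincaré's inequality on a compact connected domain containing $M\cup\operatorname{supp}g$. Together with (2.3) this gives
$$\|\nabla h_\varepsilon\|^2+\varepsilon\|h_\varepsilon\|^2\le C\|\nabla h_\varepsilon\|,$$
with $C$ independent of $\varepsilon$. So $\varepsilon\|h_\varepsilon\|^2$ is bounded. q.e.d.

### 2.2. Proof of Theorem 2 and of Theorem 1(b).

Assume that $\int_Md^c\omega\ge0$. We shall construct $A$ with $\partial A=[M]$. Then $\int_Md^c\omega=\int_Add^c\omega\le0$, so this proves both the inequality and the assertion about equality.

Take $\varphi=0$. Lemma 2.3 gives a real smooth function $u=u_\varepsilon\in\mathcal H$ with
$$Lu=\varepsilon u,\qquad u|_M=1 .$$
Testing the equation with $(u-1)^+$ and with $\min(u,0)$, and using (2.3), shows that $0\le u\le1$. In particular $\partial_\nu u\ge0$.

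Apply (2.2) with $\xi=d^cu\wedge\omega-\frac12u\,d^c\omega$. The cross terms cancel, because $d^cu\wedge d\omega=-du\wedge d^c\omega$. We get
$$\|du\|^2+\varepsilon\|u\|^2=\int_M\partial_\nu u\,dS-\frac12\int_Md^c\omega+\frac12\int_Yu^2dd^c\omega\le\int_M\partial_\nu u\,dS.\tag{2.4}$$
Lemma 2.2 with $v_0=0$ gives
$$\int_MH(\partial_\nu u)^2dS\le\tfrac12\varepsilon^2\|u\|^2.\tag{2.5}$$

We claim that, with $C$ independent of $\varepsilon$,
$$\max_M\partial_\nu u\le C\big(\min_M\partial_\nu u+\varepsilon\big).\tag{2.6}$$
Let $w\ge0$ solve $Lw=0$ on $M\times[0,2]$ with the same boundary values as $1-u$. Since $|Lu|\le\varepsilon$, elliptic estimates give $\|1-u-w\|_{C^1}\le C\varepsilon$. By Harnack's inequality, the minimum $c_1$ and the maximum $c_2$ of $w$ on $M\times\{1\}$ satisfy $c_2\le Cc_1$. Let $w_0$ solve $Lw_0=0$ on $M\times[0,1]$, with value 0 on $M$ and value 1 on $M\times\{1\}$. Then $c_1w_0\le w\le c_2w_0$ there. By Hopf's lemma $\partial_\nu w_0$ has no zeros on $M$, and (2.6) follows.

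Since $\int_MH\,dS>0$, inequalities (2.4)–(2.6) yield
$$\|du_\varepsilon\|^2+\varepsilon\|u_\varepsilon\|^2\le C\varepsilon(\|u_\varepsilon\|+1).$$
So $\|u_\varepsilon\|$ is bounded and $\|du_\varepsilon\|\to0$. By Poincaré's inequality $u_\varepsilon\to1$ in $L^2_{loc}$. Therefore
$$\operatorname{Vol}(Y)\le\liminf\|u_\varepsilon\|^2<\infty .$$
If $H>0$, then (2.4), (2.5) and the Cauchy–Schwarz inequality give directly $\|u_\varepsilon\|^2\le\frac12\int_MH^{-1}dS$.

Put $A=F_*[Y]$. It is a positive rectifiable current of bidimension $(2,2)$ and of mass $\operatorname{Vol}(Y)$. For a smooth 3-form $\xi$ on $X$, formula (2.2) now applies to $F^*\xi$:
$$\int_Yu_\varepsilon F^*d\xi+\int_Ydu_\varepsilon\wedge F^*\xi=\int_M\xi .$$
Letting $\varepsilon\to0$, we obtain $\partial A=[M]$. By King's theorem $A$ is a holomorphic chain in $X\setminus M$. Theorem 2 is proved. For later use, note that
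$$\operatorname{supp}A\subset\hat K.\tag{2.7}$$

In Theorem 1(b) the first condition implies the second. The second implies the third because $d^c\omega$ is closed. Suppose $\int_Md^c\omega=0$. By Theorem 2 the integral over each component of $M$ is nonpositive, hence zero. So each component bounds. q.e.d.

### 2.3. Proof of Theorem 3(a).

We may assume that $M$ is connected. Let $\alpha$ be a smooth $\bar\partial$-closed $(2,1)$-form with compact support in $Y\setminus M$. Suppose that the weight $\varphi$ satisfies $dd^c\varphi\ge\omega$ on $\operatorname{supp}\alpha$.

Given a test $(0,1)$-form $v_0$, apply Lemma 2.3 with $g=\delta v_0$, and put $v=v_0+\bar\partial h_\varepsilon$. Then $\delta v=\varepsilon h_\varepsilon\to0$ in $L^2$, and $\int\alpha\wedge v=\int\alpha\wedge v_0$. In the limit, Lemma 2.2 gives
$$\Big|\int_Y\alpha\wedge v_0\Big|^2\le2\int_Y|\alpha|^2e^{-\varphi}dV\cdot\int_Y|\bar\partial v_0|^2e^\varphi dV .$$
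By the Hahn–Banach theorem there is a $(2,0)$-form $\eta$ with
$$\bar\partial\eta=\alpha,\qquad\int_Y|\eta|^2e^{-\varphi}dV\le2\int_Y|\alpha|^2e^{-\varphi}dV.\tag{2.8}$$

Choose a defining function $\rho$ which is strictly plurisubharmonic and has no critical points on a compact band $\{-3c\le\rho\le0\}\subset W$. Put $M'=\{\rho=-c\}$. Composing $\rho$ with a convex function and extending by zero, we get a smooth plurisubharmonic $\psi$ on $Y$. It has compact support and is strictly plurisubharmonic near $M'$.

Take distinct points $x_1,x_2\in M'$, coordinates $z^{(k)}$ centred at $x_k$, and cutoffs $\chi_k\ge0$ with small disjoint supports, equal to 1 near $x_k$. For a large constant $C$, the functions
$$\varphi_j=C\psi+3\sum_k\chi_k\log\big(|z^{(k)}|^2+1/j\big)$$
are all plurisubharmonic and satisfy $dd^c\varphi_j\ge\omega$ on the supports of the $\chi_k$.

Let $\sigma=\sum\chi_k\sigma_k$, where the $\sigma_k$ are local holomorphic 2-forms. Apply (2.8) to $\alpha=\bar\partial\sigma$ with the weights $\varphi_j$. The right sides are bounded, since $\alpha$ vanishes near the $x_k$. A weak limit $\eta$ of the solutions has $|\eta|^2|z^{(k)}|^{-6}$ integrable near $x_k$. So $\sigma-\eta$ is holomorphic on $Y\setminus M$ and has the same 1-jet as $\sigma_k$ at $x_k$.

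By compactness, finitely many such forms embed a connected two-sided neighbourhood $W'$ of $M'$ into some $\mathbb P^N$. By Theorem 2 for the Fubini–Study metric, $M'$ bounds a chain $A$ in $\mathbb P^N$.

Let $W'_-$ and $W'_+$ be the inner and outer halves of $W'$. Let $U\subset\mathbb P^N$ be an open set in which $W'$ is closed. The current $A+[W'_+]$ is closed in $U$, so it is a positive holomorphic chain having $W'$ as a component. Thus
$$A=[W'_-]+A_0\quad\text{in }U,$$
where $A_0$ is a positive holomorphic chain in $U$, possibly zero.

By the normalization of a chain $\sum m_i[C_i]$ we mean the disjoint union of $m_i$ copies of the normalization of each $C_i$. Over $\mathbb P^N\setminus M'$ take the normalization of $A$. Over $U$ take the disjoint union of $W'_-\cup M'$ and the normalization of $A_0$. These two spaces are isomorphic over $U\setminus M'$. Gluing them gives a compact normal complex space with smooth boundary $M'$.

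Keep the component containing $M'$ and attach the band $\{-c\le\rho\le0\}$. The interior of the resulting space is 1-convex. By the Grauert–Narasimhan theorem it has a Remmert reduction, which is normal and Stein and is unchanged near $M$. q.e.d.

## 3. Higher-dimensional contours.

We deduce Theorem 1(a) from Theorem 2 by slicing. The slices are assembled by the following result, which is the case of one-dimensional fibres of [Iv-2, Lemma 1.3]. Passing to symmetric powers in order to handle singular spaces is also taken from [Iv-2, §3].

**Lemma 3.1** (Ivashkovich). *Let $h$ be a holomorphic map from a neighbourhood of $\bar\Delta^{n-1}\times\{r\le|\zeta|\le1\}$ to a normal complex space $\Sigma$ with a Hermitian metric. Suppose that $h(t,\cdot)$ extends holomorphically to $\bar\Delta$ for each $t\in\bar\Delta^{n-1}$. Suppose also that these extensions take values in one compact set and have graphs of uniformly bounded area. Then $h$ extends meromorphically to $\Delta^n$.*

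Let $M$ be connected, of dimension $2n-1\ge5$. Let $W\subset G\Subset X$ be a collar, and let $\hat K$ be as before.

*Step 1. Reduction to a polydisk.* By Rossi's theorem [Rs], after shrinking $W$ there are a normal Stein space $V$, a compact set $K\subset V$ and a biholomorphism $f:V\setminus K\to W\setminus M$. The space $V$ has finitely many singular points, so it embeds properly in some $\mathbb C^N$.

By Bishop's theorem on special analytic polyhedra [Bi], there are an open set $P$ with $K\subset P\Subset V$ and a proper holomorphic map $\pi$ of $P$ onto an $n$-dimensional polydisk. Taking powers of its components and rescaling, we arrange that
$$\pi:P\to\Delta^n(3),\qquad\pi(K)\subset\Delta^n(1/2).$$
The map $\pi$ is a finite branched covering, of degree $q$ say.

Put $\beta=dd^c|z|^2$ on $\mathbb C^N$. The form $\omega'=\beta+\omega$ is a pluriclosed metric on $X'=\mathbb C^N\times X$. Let $g(z)=(z,f(z))$, and let $\Sigma=\operatorname{Sym}^qX'$, which is a normal complex space. Summing over fibres with multiplicities defines a holomorphic map
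$$h:\Delta^n(3)\setminus\bar\Delta^n(1/2)\to\Sigma,\qquad h(y)=\sum_{\pi(z)=y}g(z).$$
We shall extend $h$ meromorphically.

*Step 2. Extension along surfaces.* Write $\pi=(\pi',\pi'')$ with $\pi''=(\pi_{n-1},\pi_n)$. For almost every $s\in\Delta^{n-2}(3)$, the fibre $P_s=\{\pi'=s\}$ misses $\operatorname{Sing}V$, the value $s$ is regular, and $\{s\}\times\Delta^2(3)$ is not contained in the branch locus. We consider only such $s$. Then $P_s$ is a smooth Stein surface.

Take $\chi_0\in C_0^\infty(\Delta^2(3))$ with $\chi_0\ge0$ and $\chi_0=1$ near $\bar\Delta^2(2)$, and put $\chi=\chi_0\circ\pi''$. The 4-form $\Theta=d\chi\wedge g^*d^c\omega'$ is closed and supported in $P\setminus K$, and $\pi'$ is proper on its support. Hence $\pi'_*\Theta$ is a closed current of degree zero, that is, a constant. This constant equals $\int_{P_s}\Theta$.

Since $n\ge3$, we can take $s\notin\bar\Delta^{n-2}(1/2)$. Then $P_s$ misses $K$ and $\Theta=d(\chi\,g^*d^c\omega')$ on $P_s$. So the constant is zero.

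Now let $s$ be arbitrary again. Let $D\Subset P_s$ be a smooth strongly pseudoconvex open set containing $P_s\cap\operatorname{supp}\chi$. Then
$$\int_{\partial D}g^*d^c\omega'=\int_Dd\big((1-\chi)g^*d^c\omega'\big)=-\int_{P_s}\Theta=0 .$$
By Theorem 1(b), the contour $g(\partial D)$ bounds a chain $A_s$ in the disk-convex manifold $P_s\times X$. By (2.7) we may take $A_s$ with support in $P_s\times\hat K$.

The current $A_s+[g(P_s\setminus\bar D)]$ is closed, so it is a holomorphic chain. It is proper over $P_s$ and equals the graph of $f$ outside a compact set. Its noncompact components therefore form the graph $\Gamma_s$ of a meromorphic map $f_s:P_s\to X$ with values in $\hat K$.

No component of $P_s\cap\{\pi''\notin\bar\Delta^2(1/2)\}$ is relatively compact in $P_s$. By the identity theorem, $f_s=f$ on this set.

*Step 3. Areas of curves.* Let $(s,\tau)\in\Delta^{n-2}(2)\times\Delta(2)$. The Poincaré–Lelong formula on $\Gamma_s$ gives
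$$2\pi\int_{\Gamma_s\cap\{\pi_{n-1}=\tau\}}\chi\omega'=\int_{\Gamma_s}\log|\pi_{n-1}-\tau|\;dd^c(\chi\omega').$$
Since $dd^c\omega'=0$, the right side involves only points over $\operatorname{supp}d\chi$, where $f_s=f$. It is therefore at most
$$C\int_{P_s\cap\operatorname{supp}\chi}\big|\log|\pi_{n-1}-\tau|\big|\,\beta^2,\tag{3.1}$$
with $C$ independent of $s$ and $\tau$.

The function $\Psi(y)=\sum_{\pi(z)=y}|z|^2$ is bounded and plurisubharmonic, and $\pi''_*(\beta^2|_{P_s})\le(dd^c\Psi(s,\cdot))^2$. We use the Chern–Levine–Nirenberg inequality in the following form [De, Ch. III, §3]. For plurisubharmonic $v$, bounded plurisubharmonic $u$, and compact $E\subset\Delta^2(3)$,
$$\int_E|v|\,(dd^cu)^2\le C_E\|v\|_{L^1(\Delta^2(3))}\|u\|_\infty^2 .$$
It shows that (3.1) is uniformly bounded.

For a dense set of $t=(s,\tau)$, the disk $\{t\}\times\Delta(2)$ is not contained in the branch locus, and its preimage avoids the indeterminacy points of $f_s$. For such $t$, the sum of the points $(z,f_s(z))$ over the fibres of $\pi$ extends $h(t,\cdot)$ from $\{1/2<|\zeta|<2\}$ to $\Delta(2)$. These extensions take values in one compact set. Their graphs have bounded area, because the quotient map $(X')^q\to\Sigma$ is Lipschitz on compact sets.

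For any other $t\in\bar\Delta^{n-1}$, take a limit of these graphs by Bishop's compactness theorem. The limit curve is proper over $\Delta(2)$ and is the graph of $h(t,\cdot)$ over the annulus. So it contains the graph of an extension, with the same bounds. By Lemma 3.1 with $r=2/3$, the map $h$ extends meromorphically to $\Delta^n$, and hence to $\Delta^n(3)$.

*Step 4. The chain.* Consider the analytic set
$$E=\{(y,\sigma,x)\in\operatorname{graph}(h)\times X':\ x\text{ is a point of }\sigma\}.$$
It is proper over $\Delta^n(3)$. Over $\Delta^n(3)\setminus\bar\Delta^n(1/2)$ it is biholomorphic to the corresponding part of $P$. Keep only the irreducible components that meet this part, and glue them along it to $(V\cup M)\setminus\pi^{-1}(\bar\Delta^n(1/2))$.

We obtain a compact complex space of pure dimension $n$ with smooth boundary $M$. It has a holomorphic map to $X$ which is the inclusion of the collar near $M$. The direct image of its integration current is positive and rectifiable, with compact support and boundary $[M]$. By King's theorem it is a holomorphic chain in $X\setminus M$. This proves Theorem 1(a). q.e.d.

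## 4. Examples and open questions.

**Example 4.1** (proof of Theorem 3(b)). We use a left-invariant complex structure on $SL_2(\mathbb C)$ different from the usual one; for such structures in general see [Sn]. Put
$$U=\{(z_1,z_2,z_3)\in(\mathbb P^1)^3:\ z_1,\ z_2,\ \bar z_3\text{ are pairwise distinct}\}.$$
Let $g\in SL_2(\mathbb C)$ act by $(gz_1,gz_2,\bar gz_3)$, where $\bar g$ is the conjugate matrix. Each $g$ acts biholomorphically, and $PSL_2(\mathbb C)$ acts simply transitively.

The group $SU(2)$ commutes with the antipodal map $z\mapsto-1/\bar z$. It therefore preserves the complex surface $S=U\cap\{z_3=-1/z_2\}$. The coordinates $(z_1,z_2)$ identify $S$, equivariantly for $SU(2)$, with the set of non-antipodal pairs in $Q=(\mathbb P^1\times\mathbb P^1)\setminus\text{diagonal}$. The $SU(2)$-orbits in $S$ are the positive levels of the strictly plurisubharmonic function
$$\log\frac{(1+|z_1|^2)(1+|z_2|^2)}{|z_1-z_2|^2}.$$
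So they are strongly pseudoconvex contours in $U$.

Fix $o\in S$. Pull back the complex structure of $U$ by the double covering $SL_2(\mathbb C)\to U$, $g\mapsto g\cdot o$. The resulting structure is left-invariant, and $SU(2)\cong\mathbb S^3$ is a strongly pseudoconvex contour for it. Let $\Gamma$ be a torsion-free cocompact lattice in $SL_2(\mathbb C)$. Then $X=\Gamma\backslash SL_2(\mathbb C)$ is a compact complex threefold. Since $\Gamma\cap SU(2)=\{1\}$, the sphere embeds in $X$.

This sphere is the double covering of an orbit in the affine quadric $Q$. It is thus Rossi's non-fillable example [Rs]. We recall the reason. Its CR functions are those killed by a left-invariant field $\xi\in\mathfrak{su}(2)\otimes\mathbb C=\mathfrak{sl}_2(\mathbb C)$. This field spans the isotropy algebra of $o$ for the usual holomorphic action on $Q$, which is a Cartan subalgebra. The element $-1$ acts trivially in every irreducible representation having the weight zero. By the Peter–Weyl theorem all CR functions are even, so they do not separate points. On a fillable contour they would. q.e.d.

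**Example 4.2.** Let $\gamma=\{(e^{it},e^{-it})\}\subset\mathbb C^2$. The contour $M=\mathbb P^1\times\gamma$ is real-analytic, Levi-flat and homologous to zero in the disk-convex Kähler manifold $\mathbb P^1\times\mathbb C^2$. The form $\xi=\omega_{FS}\wedge z_2dz_1$ has $\int_M\xi\ne0$, while $d\xi$ is of type $(3,1)$. Hence $M$ does not bound, and the condition $H\not\equiv0$ is needed in Theorem 2.

**Example 4.3.** Let $X_0=(\mathbb C^2\setminus\{0\})/(z\sim2z)$ be the Hopf surface. Let $\mathbb S^3\subset X_0$ be the image of the unit sphere, and let $E\subset X_0$ be the elliptic curve $\{z_2=0\}$. The product $X=X_0\times X_0$ carries a pluriclosed metric. The five-dimensional contour $M=\mathbb S^3\times E$ is real-analytic and pseudoconvex, with Levi form of rank one everywhere. It is homologous to zero, because $H_2(X_0,\mathbb Z)=0$.

Suppose that $[M]=\partial A$, and let $W\subset X_0\times E$ be a collar. Near $M$ the current $A-[W]$ is a holomorphic chain. So the sum of the components of $A$ not contained in $X_0\times E$ is closed. The remaining components have boundary $[M]$. This is impossible, since $M$ is not homologous to zero in $X_0\times E$.

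We have not treated Conjectures 1 and 2 of [Iv-1], which concern pluriclosed $(k,k)$-forms. Our arguments also leave two questions unanswered.

**Question 1.** Does Theorem 2 hold for smooth contours without the assumption of a collar? Only contours that contain germs of complex curves and are not real-analytic are in doubt.

**Question 2.** Does Theorem 1(a) hold for a connected pseudoconvex contour with a collar, if it is strongly pseudoconvex at one point?
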